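# Weak continuity and integrability for Gårding operators

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the operators defined by hyperbolic polynomials in the Hessian which are of divergence form. We characterize, by a rank condition on linear subspaces, those which are weakly continuous with respect to local $L^1$ convergence of subsolutions. We also find the optimal integrability of quaternionic $m$-subharmonic functions: for every $m\ge2$ they lie locally in weak $L^2$. Both results rest on an estimate for the mean oscillation of a subsolution, integrated against a divergence-free matrix field.

## 1. Introduction

Trudinger and Wang [15] proved that the real $k$-Hessian operators extend to all their subsolutions as measures depending continuously on the function in $L^1_{\rm loc}$. They also proved that these subsolutions are as integrable as the fundamental solution. The first property fails for the complex Monge–Ampère operator, by examples of Cegrell [6] and Lelong [11]. The second was conjectured for the complex Hessian operators by Błocki [5] and, after partial results of Dinew and Kołodziej [7], was recently proved by Pang, Sun, Wang and Zhou [12].

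In quaternionic space, Sroka [14] showed that plurisubharmonic functions lie in $L^p_{\rm loc}$ for $p<2$, and that this range is optimal. For the larger classes of $m$-subharmonic functions (see [3]), whose restrictions to lines need not be subharmonic, the optimal exponent has to our knowledge remained open. In this paper we determine it, together with the endpoint estimate. We also decide the question of weak continuity for a class of operators containing all those just mentioned.

Let $\mathbf S^N$ be the space of real symmetric $N\times N$ matrices, with $A\cdot B=\operatorname{tr}AB$. Let $F$ be a homogeneous polynomial of degree $k\ge2$ on $\mathbf S^N$ which is hyperbolic, meaning that $F(I)>0$ and

$$F(A+tI)=F(I)\prod_{i=1}^k\big(t+\lambda_i(A)\big)\tag{1.1}$$

with real $\lambda_i(A)$. Write $\Gamma=\{A\mid\lambda_i(A)\ge0,\ i=1,\dots,k\}$ and $F[u]=F(D^2u)$. We call $F$ a *Gårding operator of divergence form* if

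$$\xi\otimes\xi\in\Gamma,\quad-\xi\otimes\xi\notin\Gamma\qquad\text{for all }\xi\ne0,\tag{1.2}$$

and its gradient $DF=[F^{ij}]$ satisfies

$$D_i\big(F^{ij}(D^2u)\big)=0\qquad\text{for all smooth }u.\tag{1.3}$$

Condition (1.2) says that $F$ is degenerate elliptic and involves all the variables. Let $\Gamma^*$ be the dual cone of $\Gamma$. We denote by $\Phi(\Omega)$ the set of *subsolutions* in a domain $\Omega$, namely the $u\in L^1_{\rm loc}(\Omega)$ with $S\cdot D^2u\ge0$ as distributions for all $S\in\Gamma^*$.

For a linear subspace $W\subset\mathbf R^N$, with orthogonal projection $P_W$, the *rank* $r(W)$ is the number of nonzero $\lambda_i(P_W)$.

**Theorem 1.1.** *Let $F$ be a Gårding operator of divergence form and $\Omega$ a bounded domain. The following are equivalent.*

(i) *To each $u\in\Phi(\Omega)$ one can assign a Radon measure $\mu[u]$, equal to $F[u]$ for $u\in C^2(\Omega)$, so that $\mu[u_j]\to\mu[u]$ weakly whenever $u_j\to u$ in $L^1_{\rm loc}(\Omega)$.*

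(ii) *Every subspace $W\ne0$ with $r(W)<k$ satisfies*

$$\dim W<2r(W).\tag{1.4}$$

For the real $k$-Hessian operator, $r(W)=\min\{k,\dim W\}$ and we recover the theorem of [15]. The rank is the same for the mixed discriminants $D(D^2u,\dots,D^2u,A_{k+1},\dots,A_N)$ with arbitrary positive definite $A_i$, so these are weakly continuous too.

Our second theorem involves only the number

$$d=\max\{\dim W\mid r(W)=1\},\tag{1.5}$$

which equals $1$, $2$ and $4$ for the real, complex and quaternionic Hessian operators.

**Theorem 1.2.** *For any Gårding operator of divergence form, $\Phi(\Omega)\subset H^s_{\rm loc}(\Omega)$ for $s<2-d/2$. If $d\ge4$, then also $\Phi(\Omega)\subset L^p_{\rm loc}(\Omega)$ for $p<d/(d-2)$. Both ranges are optimal.*

In the quaternionic case we reach the endpoint.

**Theorem 1.3.** *Let $2\le m\le n$ and let $u\in L^1(\Omega)$ be $m$-subharmonic in $\Omega\subset\mathbf H^n$. Then for $\Omega'\subset\subset\Omega$,*

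$$\|u\|_{L^{2,\infty}(\Omega')}+\|Du\|_{L^{4/3,\infty}(\Omega')}\le C\int_\Omega|u|,\tag{1.6}$$

*where $C$ depends on $n$, $\Omega$ and $\Omega'$.*

The function $-|q_1|^{-2}$ shows that neither space can be replaced by the corresponding Lebesgue space. Thus the critical exponent is $2$ for all $m\ge2$ and all $n$, and is smaller than the exponent $2nm/(2n-m)$ of the fundamental solution. We do not determine the critical Lebesgue exponent for general operators with $d\le3$.

Section 2 collects algebraic facts and a splitting lemma. In Section 3 we prove the basic estimate, Theorem 3.1, which holds for general convex cones. The two implications of Theorem 1.1 are proved in Sections 4 and 5, and Theorems 1.2 and 1.3 in Sections 6 and 7.

## 2. Properties of subsolutions

We use the following facts from Gårding's theory [8], [9]. The cone $\Gamma$ is closed and convex, with interior $\{\lambda_i>0\text{ for all }i\}$. The $\lambda_i$, arranged in increasing order, satisfy

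$$\lambda_i(A+B)\ge\lambda_i(A)\qquad\text{for }B\in\Gamma.\tag{2.1}$$

By (1.2), $\Gamma$ contains the nonnegative matrices. Hence $r(W)$ increases with $W$, and may be computed from any nonnegative matrix with range $W$.

Condition (1.3) is equivalent to $F$ being affine along the directions $\xi\otimes\xi$. Indeed, the tensors $\xi\otimes\xi\otimes\xi$ span the symmetric $3$-tensors, so (1.3) says that $D^2F(\xi\otimes\xi,\xi\otimes\eta+\eta\otimes\xi)=0$ for all $\xi,\eta$. This is the differentiated form of $D^2F(\xi\otimes\xi,\xi\otimes\xi)=0$. In particular, lines have rank one.

Let $F_j(A)$ be the $j$th elementary symmetric function of the $\lambda_i(A)$, with $F_0=1$. By (1.1), $F_j$ is a polynomial satisfying (1.3). By (1.2), $F_1(A)=G\cdot A$ with $G$ positive definite. Our statements are invariant under linear changes of variables, so we assume from now on that

$$F_1(A)=\operatorname{tr}A,$$

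at the cost of replacing $I$ in (1.1) by a positive definite matrix $E$. From (2.1) and the identity $E\cdot DF_j=(k-j+1)F_{j-1}$, we obtain for $A\in\Gamma$

$$DF_j(A)\in\Gamma^*,\qquad C^{-1}F_{j-1}(A)\le\operatorname{tr}DF_j(A)\le CF_{j-1}(A).\tag{2.2}$$

Let $\mathbf S(W)$ be the set of symmetric matrices with range in $W$, and put $\Gamma_W=\Gamma\cap\mathbf S(W)$.

**Lemma 2.1.** *Let $W\ne0$ and $r=r(W)$. For $A\in\mathbf S(W)$, at most $r$ of the $\lambda_i(A)$ are nonzero. The interior of $\Gamma_W$ in $\mathbf S(W)$ is $\{A\in\Gamma_W\mid F_r(A)>0\}$.*

*Proof.* If $A\in\Gamma_W$, then $A\le cP_W$ for some $c$, so $F_j(A)=0$ for $j>r$ by (2.1). Since $\Gamma_W$ has interior in $\mathbf S(W)$, these polynomials vanish on all of $\mathbf S(W)$. This is the first assertion. It follows that if $A\in\Gamma_W$ has $r$ positive $\lambda_i$, then nearby matrices in $\mathbf S(W)$ have no negative ones. Conversely, an interior point satisfies $F_r(A)\ge F_r(\varepsilon P_W)>0$ for some $\varepsilon>0$. $\square$

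For the next lemma and for Section 3, $\Gamma$ may be any closed convex cone of symmetric matrices on a Euclidean space such that

$$\{A\ge0\}\subset\Gamma\subset\{\operatorname{tr}A\ge0\}.\tag{2.3}$$

This condition passes to the cones $\Gamma_W$. The members of $\Gamma^*$ are nonnegative, and $I\in\Gamma^*$. So subsolutions are subharmonic, and we take them upper semicontinuous. As only positive definite $S$ need be tested, they have the usual properties of subharmonic functions with respect to maxima, gluing and upper envelopes. A function is a subsolution exactly when its mollifications have Hessian in $\Gamma$. By a *subsolution on $W$* we mean one for $\Gamma_W$; equivalently, $f\circ P_W$ is a subsolution for $\Gamma$.

Fix a smooth radial mollifier $\varphi$, positive precisely on the open unit ball, and write $u_h=u*\varphi_h$. Let $\omega_u(x,h)$ be the mean over $B_h(x)$ of $|u-\bar u|$, where $\bar u$ is the mean of $u$ over that ball. Then

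$$|u_h-u_{h/2}|(x)+h|Du_h(x)|+h^2|\Delta u_h(x)|\le C\omega_u(x,h).\tag{2.4}$$

We say that an entire function $v$ *has growth* $\alpha$ if $\omega_v(0,s)=O(s^\alpha)$ as $s\to\infty$. Negative $\alpha$ are allowed.

**Lemma 2.2.** *Let $v$ be an entire subsolution with growth $\alpha<1$, and suppose that $S\cdot D^2v=0$ for some matrix $S\ge0$. Then $v=f\circ P_W$, where $W=\ker S$ and $f$ is a subsolution on $W$ with growth $\alpha$.*

*Proof.* On each translate of $W^\perp$, the function $\Delta v_h$ is a nonnegative solution of an elliptic equation with constant coefficients, and so is constant. Hence $D_ev$ is harmonic for $e\in W^\perp$. By the mean value property and (2.4),

$$D_ev(x)=D_ev_s(x)=O(s^{\alpha-1})\qquad\text{as }s\to\infty,$$

so $D_ev=0$. Finally, $\omega_f(0,s)\le C\omega_v(0,2s)$. $\square$

We call a subspace $W$ *$\alpha$-rigid* if every entire subsolution on $W$ with growth $\alpha$ is constant. The zero subspace is $\alpha$-rigid for all $\alpha$.

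*Examples.* Let $J_1,J_2,J_3$ denote right multiplication by the imaginary units on $\mathbf H^n=\mathbf R^{4n}$. The matrix

$$\hat A=\tfrac14\Big(A+\sum_aJ_a^TAJ_a\Big)$$

is hyperhermitian, and has eigenvalues $\mu_1,\dots,\mu_n$, each repeated four times. Up to a constant factor, the quaternionic $m$-Hessian operator is given by the elementary symmetric function $F(A)=\sigma_m(\mu)$. Its subsolutions are the $m$-subharmonic functions.

For $A=\xi\otimes\xi$, the matrix $\hat A$ is a positive multiple of the projection onto the line $\xi\mathbf H$. This gives (1.2). It also gives (1.3), since the Moore determinant is affine in each diagonal entry [2]. If the quaternionic span of $W$ has dimension $l$ over $\mathbf H$, then $r(W)=\min\{m,l\}$. Thus $d=4$.

The complex case is analogous, with $d=2$. In both cases (1.4) fails on a line of the respective geometry.

## 3. The basic estimate

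In this section $\Gamma$ satisfies (2.3) on $\mathbf R^N$.

**Theorem 3.1.** *Let $\alpha<1$, and suppose that*

$$\ker S\text{ is $\alpha$-rigid for every nonzero }S\in\Gamma^*.\tag{3.1}$$

*Let $u\in\Phi(\Omega)$ be smooth, and let $S:\Omega\to\Gamma^*$ be smooth with $D_iS^{ij}=0$. Then for $\Omega'\subset\subset\Omega$ and $0<\rho\le\rho_0$,*

$$\int_{\Omega'}\omega_u(x,\rho)\operatorname{tr}S(x)\,dx\le C\rho^\alpha\int_\Omega|u|\int_\Omega\operatorname{tr}S,\tag{3.2}$$

*where $C$ and $\rho_0>0$ depend only on $\Gamma$, $\alpha$, $\Omega$ and $\Omega'$.*

For the complex Hessian operators, a related bound for averages of $u$, with a logarithmic factor, is obtained by a different method in the proof of [12, Proposition 3.2].

We begin with a pointwise inequality, proved by a blow-up argument of the kind used for Schauder estimates in [13]. From here on, all sums over scales run over integer powers of $2$.

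**Lemma 3.2.** *Let $\alpha<1$, and let $\Sigma\subset\Gamma^*$ be a compact set of matrices with unit trace and $\alpha$-rigid kernels. If $u$ is a smooth subsolution near $\overline B_{4R}(x)$, then for $S\in\Sigma$ and $0<\rho\le R$,*

$$\rho^{-\alpha}\omega_u(x,\rho)\le CR^{-\alpha-N}\int_{B_R(x)}|u|+C\sum_{\rho\le h\le4R}h^{2-\alpha}\,S\cdot D^2u_h(x),\tag{3.3}$$

*where $C$ depends only on $\Gamma$, $\Sigma$ and $\alpha$.*

*Proof.* We claim that there is $L\ge2$ with the following property. If $S\in\Sigma$, and $v$ is a smooth subsolution near $\overline B_L$ satisfying

$$\omega_v(0,s)\le s^\alpha\omega_v(0,1)\qquad\text{for }1\le s\le L,$$

then

$$\omega_v(0,1)\le L\int_{B_L}S\cdot D^2v.\tag{3.4}$$

Otherwise there are counterexamples $S_j,v_j$ with $L=j$. Normalize $v_j$ to have mean zero on $B_1$ and $\omega_{v_j}(0,1)=1$. The $v_j$ are then bounded in $L^1$ on each fixed ball. Being subharmonic, they converge along a subsequence in $L^1_{\rm loc}$ to an entire subsolution $v$, which has growth $\alpha$ and $\omega_v(0,1)=1$. We may also assume that $S_j\to S\in\Sigma$. The functions $S_j\cdot D^2v_j$ are nonnegative, with integral less than $1/j$ over $B_j$, so $S\cdot D^2v=0$. By Lemma 2.2 and the rigidity of $\ker S$, the function $v$ is constant. This contradiction proves the claim.

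Now let $s\in[\rho,R]$ maximize $s^{-\alpha}\omega_u(x,s)$. If $s\ge R/L$, the maximum is bounded by the first term on the right of (3.3). If $s<R/L$, then (3.4) applies to $v(y)=u(x+sy)$ and gives

$$s^{-\alpha}\omega_u(x,s)\le Ls^{2-\alpha-N}\int_{B_{Ls}(x)}S\cdot D^2u.$$

Since the integrand is nonnegative, the right side is at most $Ch^{2-\alpha}S\cdot D^2u_h(x)$, where $h$ is the power of $2$ in $[2Ls,4Ls)$. $\square$

*Proof of Theorem 3.1.* Normalize both integrals on the right of (3.2) to be $1$. Fix $\Omega'\subset\subset\Omega''\subset\subset\Omega$, and a power of two $R=\rho_0\le1$ with $4R<\operatorname{dist}(\Omega'',\partial\Omega)$. For open $D\subset\Omega''$ put

$$J_D(\rho)=\int_D\omega_u(x,\rho)\operatorname{tr}S(x)\,dx.$$

Let $D\subset\subset D'\subset\Omega''$, and let $\chi\in C_0^\infty(D')$ be nonnegative and equal to $1$ on $D$. Since $S$ is divergence free,

$$\int_DS\cdot D^2u_h\le\int\chi\,S\cdot D^2u_h=\int u_h\,S\cdot D^2\chi\le C\int_{D'}|u_h|\operatorname{tr}S.\tag{3.5}$$

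By (2.4), for dyadic $h\le4R$ we have

$$|u_h(x)|\le C+C\sum_{h\le t\le R}\omega_u(x,t).\tag{3.6}$$

At each $x$ with $S(x)\ne0$, apply (3.3) to the constant matrix $S(x)/\operatorname{tr}S(x)$. Multiplying by $\operatorname{tr}S(x)$, integrating, and using (3.5) and (3.6), we obtain

$$J_D(\rho)\le C\rho^\alpha\Big(1+\sum_{\rho\le h\le4R}h^{2-\alpha}\sum_{h\le t\le R}J_{D'}(t)\Big).\tag{3.7}$$

Suppose that $J_{D'}(t)\le Ct^{\alpha-l}$ for an integer $l\ge1$. As $\alpha-l<0$, the double sum in (3.7) is at most $C\sum h^{2-l}\le C\rho^{1-l}$. Therefore

$$J_D(\rho)\le C\rho^{\alpha-l+1}.$$

Initially $J_{\Omega''}(t)\le Ct^{-N}$. Finitely many steps, on domains shrinking from $\Omega''$ to $\Omega'$, now give (3.2). $\square$

When $\alpha>0$, we may sum (3.2) over the scales $2^{-i}\rho$ and use (2.4).

**Corollary 3.3.** *If $0<\alpha<1$ in Theorem 3.1, then*

$$\int_{\Omega'}\big(|u|+\rho^{-\alpha}|u-u_\rho|\big)\operatorname{tr}S\le C\int_\Omega|u|\int_\Omega\operatorname{tr}S.\tag{3.8}$$

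## 4. Weak continuity

We return to a Gårding operator of divergence form. The next lemma verifies (3.1) by an induction on the dimension, in which mass bounds and rigidity are proved alternately.

**Lemma 4.1.** *Let $V\ne0$ be a subspace and $0<\alpha<1$.*

(a) *If the cone $\Gamma_V$ satisfies (3.1), then for smooth subsolutions $f$ in a domain $\Omega\subset V$, and $\Omega'\subset\subset\Omega$,*

$$\int_{\Omega'}F_j[f]\le C\Big(\int_\Omega|f|\Big)^j,\qquad j=0,\dots,k.\tag{4.1}$$

(b) *If $\dim W<(2-\alpha)r(W)$ for all nonzero subspaces $W\subset V$, then $V$ is $\alpha$-rigid.*

*Proof.* (a) The case $j=0$ is trivial. For $j\ge1$, let $S=P_V\,DF_j(D^2f)\,P_V$. This field is divergence free on $V$. By (2.2), it takes values in the dual of $\Gamma_V$ and satisfies $\operatorname{tr}S\le CF_{j-1}[f]$. For a cut-off function $\chi\ge0$ supported in $\Omega''\subset\subset\Omega$, Corollary 3.3 gives

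$$j\int\chi F_j[f]=\int\chi\,S\cdot D^2f=\int f\,S\cdot D^2\chi\le C\int_{\Omega''}|f|\int_{\Omega''}F_{j-1}[f].$$

Thus (4.1) follows by induction on $j$.

(b) By induction on $\dim V$, every proper subspace of $V$ is $\alpha$-rigid, so (a) applies. Let $f$ be an entire subsolution on $V$ with growth $\alpha$, and let $r=r(V)$. For any nonnegative $\psi\in C_0^\infty(V)$, the subsolution $f*\psi$ also has growth $\alpha$. Subtracting its mean on $B_{2s}$ and scaling (4.1), we find

$$\int_{B_s}F_r[f*\psi]\le Cs^{\dim V-(2-\alpha)r}\to0\qquad\text{as }s\to\infty.$$

Hence $F_r$ vanishes on the convex cone

$$K=\{D^2(f*\psi)(0)\mid\psi\ge0\}\subset\Gamma_V.$$

By Lemma 2.1, $K$ misses the interior of $\Gamma_V$. Separating these two convex sets, we obtain a nonzero $S\in\mathbf S(V)$ in the dual of $\Gamma_V$ which annihilates $K$. Then $S\ge0$ and $S\cdot D^2f=0$. By Lemma 2.2, $f$ comes from a subsolution with growth $\alpha$ on a proper subspace, and so is constant. $\square$

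**Theorem 4.2.** *Suppose that condition* (ii) *of Theorem 1.1 holds. Then there is $\theta>0$ such that, for smooth $u,v\in\Phi(\Omega)$ and $\eta\in C_0^2(\Omega')$, $\Omega'\subset\subset\Omega$,*

$$\Big|\int\eta\,(F[u]-F[v])\Big|\le C\max|D^2\eta|\;M^{k-\theta}\,\|u-v\|_{L^1(\Omega)}^\theta.\tag{4.2}$$

*Here $M=\|u\|_{L^1(\Omega)}+\|v\|_{L^1(\Omega)}$, and $C$ depends on $F$, $\Omega$ and $\Omega'$.*

*Proof.* The ratios $\dim W/r(W)$ take finitely many values. So we may fix $\alpha\in(0,1)$ such that $\dim W<(2-\alpha)r(W)$ whenever $W\ne0$ and $r(W)<k$.

Let $S\in\Gamma^*$ be nonzero and $V=\ker S$. Since $S\cdot P_V=0$, the matrix $P_V$ is not interior to $\Gamma$. Thus $V$ and its subspaces have rank less than $k$, and $V$ is $\alpha$-rigid by Lemma 4.1(b). Therefore (3.1) holds for $\Gamma$, and (4.1) holds on $\mathbf R^N$.

As in [15, Section 5], we integrate along the segment joining the two functions. With $S_t=DF(tD^2u+(1-t)D^2v)$,

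$$\int\eta\,(F[u]-F[v])=\int_0^1\!\!\int(u-v)\,S_t\cdot D^2\eta\,dx\,dt.$$

By (2.2) and (4.1), the integral of $\operatorname{tr}S_t$ over a compact subset of $\Omega$ is at most $CM^{k-1}$. Writing $u-v=(u-u_\rho)+(u-v)_\rho+(v_\rho-v)$ and applying (3.8), we get

$$\int_{\Omega'}|u-v|\operatorname{tr}S_t\le CM^{k-1}\big(M\rho^\alpha+\rho^{-N}\|u-v\|_{L^1(\Omega)}\big).$$

The choice $\rho=\rho_0(\|u-v\|_{L^1(\Omega)}/M)^{1/(N+\alpha)}$ gives (4.2) with $\theta=\alpha/(N+\alpha)$. $\square$

For general $u\in\Phi(\Omega)$, Theorem 4.2, applied on subdomains, shows that $F[u_h]$ converges in the sense of distributions as $h\to0$. The limit is nonnegative, so it is a Radon measure $\mu[u]$, and it equals $F[u]$ if $u\in C^2(\Omega)$. The estimate (4.2) passes to the limit. For nonnegative measures, convergence as distributions implies weak convergence. Hence (ii) implies (i) in Theorem 1.1.

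## 5. Failure of weak continuity

Suppose now that (ii) fails. Among the nonzero subspaces $W$ with

$$r=r(W)<k,\qquad w=\dim W\ge2r,$$

choose one of least dimension. Its nonzero proper subspaces satisfy (1.4), so by Lemma 4.1(b) they are all $\alpha$-rigid for some $\alpha\in(0,1)$. Consequently (4.1) holds on $W$. We use it to concentrate the mass of $F_r$ on a set where a subsolution is very negative.

**Lemma 5.1.** *There are entire subsolutions $f_j\in C^{1,1}$ on $W$, bounded in $L^1_{\rm loc}$, bounded radii $a_j$, and positive numbers $t_j\to0$, such that*

$$\int_{B_{a_j}}F_r[f_j]=1,\qquad f_j\le-\tfrac12t_j^{-2}\quad\text{in }B_{a_j/2}.\tag{5.1}$$

*Proof.* For $0<\varepsilon<1/4$, let

$$g(y)=|y|^2+\min\{0,\ \varepsilon^{-2}|y|^2-1\},\qquad y\in W,$$

and let $f$ be the largest subsolution on $W$ lying below $g$. Clearly $f\ge|y|^2-1$. The tangent plane of $|y|^2$ at any point outside $B_2$ lies below $g$, so $f=|y|^2$ outside $B_2$.

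The regularity of $f$ follows by the averaging argument of Bedford and Taylor [4]. Since $g$ is semiconcave, the subsolution

$$\tfrac12\big(f(y+z)+f(y-z)\big)-C_\varepsilon|z|^2$$

lies below $g$, and hence below $f$, for every $z$. So $f$ is semiconcave. Being also subharmonic, it belongs to $C^{1,1}$.

Next, $F_r[f]=0$ almost everywhere in $\{f<g\}$. If not, by Lemma 2.1 this set contains a point $y_0$ of twice differentiability at which $D^2f$ is interior to $\Gamma_W$. Let $q$ be the second order Taylor polynomial of $f$ there. For small $\delta>0$ and much smaller $\delta'>0$, the subsolution $q-\delta|y-y_0|^2+\delta'$ lies below $g$ in a small ball about $y_0$, and below $f$ on its boundary. Gluing it to $f$ contradicts the maximality of $f$.

Let $U=\{f<|y|^2\}$, so that $B_\varepsilon\subset U\subset B_2$, and let $c=F_r(2P_W)>0$. By (1.3) and mollification, $\int_{B_3}F_r[f]=c|B_3|$. Almost everywhere, $F_r[f]$ equals $c$ outside $U$ and vanishes in $U\setminus B_\varepsilon$. Therefore

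$$\beta:=\int_{B_\varepsilon}F_r[f]=c|U|>0.\tag{5.2}$$

We claim that $\beta\to0$ as $\varepsilon\to0$. Let $M(s)=\max_{\overline B_s}f$. Apply the mean value inequality on the ball of radius $2s$ about a point where $M(s)$ is attained. It shows that the mean of $M(3s)-f$ over $B_s$ is at most $2^w(M(3s)-M(s))$. The scaled form of (4.1), which extends to $C^{1,1}$ functions by mollification, then gives

$$\beta\le Cs^{w-2r}\big(M(3s)-M(s)\big)^r,\qquad2\varepsilon\le s\le1.$$

On $(0,3]$, the function $M$ is nondecreasing with values in $[-1,9]$. So for some $s$ in the above range, $M(3s)-M(s)\le C/|\log\varepsilon|$. Since $w\ge2r$, the claim follows.

Finally put $t=\beta^{1/w}$, $a=\varepsilon/t$ and $\tilde f(y)=t^{-2}f(ty)$. As $g\le-1/2$ in $B_{\varepsilon/2}$, these satisfy (5.1). We have $\tilde f\le|y|^2$, and by (5.2) the set where the inequality is strict has measure $1/c$. This set contains $B_a$, so $a$ is bounded. Moreover $\tilde f\ge0$ at some point of a fixed ball, so the mean value inequality bounds $\tilde f$ in $L^1_{\rm loc}$. It remains to take a sequence $\varepsilon\to0$. $\square$

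*Completion of the proof of Theorem 1.1.* Write $x=(y,z)\in W\times W^\perp$. After a translation and dilation, we may suppose that the cylinders

$$Z_j=\{|y|<a_j,\ |z|<1\}$$

lie in a fixed compact subset of $\Omega$. Choose $K>\sup_\Omega|x|^2$, and define subsolutions

$$u_j(x)=f_j(y),\qquad v_j(x)=\max\{t_jf_j(y/2),\ |x|^2-K\}.$$

Then $v_j\to0$ in $L^1(\Omega)$. Along a subsequence, $u_j$ and $u_j+v_j$ therefore converge to the same $u\in\Phi(\Omega)$.

Since $r<k$, Lemma 2.1 gives $F[u_j]=0$. On the other hand, (5.1) shows that $v_j=|x|^2-K$ in $Z_j$ for large $j$. If $2I\ge\gamma E$ with $\gamma>0$, then (2.1) yields

$$\int_{Z_j}F[u_j+v_j]\ge F(E)\gamma^{k-r}\int_{Z_j}F_r[u_j]=c_0>0,$$

with $c_0$ independent of $j$. Now mollify both functions, with a sufficiently small radius depending on $j$. We obtain two smooth sequences converging to $u$. Along the first, $F$ vanishes identically. Along the second, it has mass at least $c_0/2$ on a fixed compact set. Thus (i) fails. $\square$

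## 6. Integrability

*Proof of Theorem 1.2.* The polynomial $F_2$ is hyperbolic by Rolle's theorem. It is a Gårding operator of divergence form, with cone $\{F_1\ge0,\ F_2\ge0\}\supset\Gamma$ and rank $\min\{2,r(W)\}$. In proving the inclusions we may therefore assume $k=2$. By mollification, it suffices to obtain local bounds for smooth $u$ with $\int_\Omega|u|=1$.

Let $\alpha<2-d$. The kernel $W$ of a nonzero $S\in\Gamma^*$ has rank at most one, so $\dim W\le d$. A subharmonic function $f$ on $W$ with growth $\alpha$ satisfies

$$\Delta f(B_s)\le Cs^{\dim W-2+\alpha}\to0.$$

It is therefore harmonic with sublinear growth, hence constant. So (3.1) holds.

We apply Theorem 3.1 on a subdomain, with $S=DF_2(D^2u)$. By (2.2), $\operatorname{tr}S$ is comparable to $\Delta u$, which is locally bounded in $L^1$. Hence for $\Omega'\subset\subset\Omega$ and small $\rho$,

$$\int_{\Omega'}\omega_u(x,\rho)\,\Delta u\le C\rho^\alpha.\tag{6.1}$$

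Since $\varphi_\rho*\varphi_\rho\le C\varphi_{4\rho}$, it follows from (2.4) and (6.1) that, for $\Omega''\subset\subset\Omega'$,

$$\int_{\Omega''}(\Delta u_\rho)^2\le C\int_{\Omega'}\Delta u_{4\rho}\,\Delta u\le C\rho^{\alpha-2}.\tag{6.2}$$

Let $\chi\ge0$ be a cut-off function supported in $\Omega''$. As $\hat\varphi\ge1/2$ near the origin, (6.2) gives

$$\int_{|\xi|\le c/\rho}\big|\widehat{\chi\Delta u}\big|^2\le C\rho^{\alpha-2}.$$

So $\chi\Delta u$ is bounded in $H^{s-2}$, and $u$ in $H^s_{\rm loc}$, for $s<1+\alpha/2$. Letting $\alpha$ approach $2-d$ proves the first inclusion.

The radial function $\varphi-\varphi_{1/2}$ has integral zero, so it is the Laplacian of a bounded function supported in $\overline B_1$. Therefore

$$|u_\rho-u_{\rho/2}|\le C\rho^2\Delta u_{2\rho}.$$

Interpolating between (6.2) and the $L^1$ bound for $\Delta u$, we obtain on compact subsets

$$\|u_\rho-u_{\rho/2}\|_{L^p}\le C\rho^{2-(2-\alpha)(1-1/p)},\qquad1\le p\le2.$$

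If $d\ge4$ and $1\le p<d/(d-2)$, then $p<2$, and the exponent is positive for $\alpha$ near $2-d$. Summing over dyadic $\rho$ proves the second inclusion.

For the optimality, return to the original $F$ and take $W$ of rank one and dimension $d$. By Lemma 2.1,

$$\Gamma_W=\{A\in\mathbf S(W)\mid\operatorname{tr}A\ge0\}.$$

So the fundamental solution of the Laplacian on $W$, composed with $P_W$, is a subsolution. Its Laplacian is Lebesgue measure on $W^\perp$, which is not in $H^{-d/2}_{\rm loc}$. For $d\ge3$, the function itself is not in $L^{d/(d-2)}_{\rm loc}$. $\square$

## 7. Application to the quaternionic Hessian operators

Theorem 1.2 already shows that quaternionic $m$-subharmonic functions lie in $L^p_{\rm loc}$ for $p<2$. The endpoint requires a version of Lemma 3.2 at $\alpha=-2$, where rigidity fails. We replace the compactness argument there by an approximate monotonicity formula.

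It is enough to treat $m=2$. With $N=4n$, the cones are

$$\Gamma=\{2|\hat A|\le\operatorname{tr}A\},\qquad\Gamma^*=\{S=\hat S,\ \ 2\sqrt{n-1}\,|S|\le\operatorname{tr}S\},\tag{7.1}$$

where $|\cdot|$ is the Hilbert–Schmidt norm. Put

$$\vartheta(x,\rho)=\rho^{4-N}\int_{B_\rho(x)}\Delta u.$$

**Lemma 7.1.** *Let $u$ be smooth and $2$-subharmonic near $\overline B_{4R}(x)$, and let $S\in\Gamma^*$ with $\operatorname{tr}S=4(n-1)$. If $\rho\le R$ are powers of $2$, then*

$$\vartheta(x,\rho/2)\le CR^{2-N}\int_{B_{4R}(x)}|u|+C\sum_{h\le4R}h^4\,S\cdot D^2u_h(x),\tag{7.2}$$

*where $C$ depends only on $n$.*

*Proof.* Take $x=0$. Let $\delta=s_1\le\dots\le s_n$ be the eigenvalues of $S$, each repeated four times, and let $\delta_0(n)>0$ be small. The matrices with $\delta\ge\delta_0$ form a compact set and have trivial kernels. For them, (7.2) follows from (2.4) and Lemma 3.2 with $\alpha=-2$.

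Assume then that $\delta<\delta_0$. By (7.1), $\sum(1-s_i)^2\le1$, and so

$$\sum_{i\ge2}(1-s_i)^2\le2\delta.$$

Use orthogonal coordinates $(y,z)\in\mathbf H\times\mathbf H^{n-1}$ which diagonalize $S$, and write

$$g=S\cdot D^2u=\delta\Delta_yu+\mathcal Lu\ge0,\qquad\mathcal L=\sum_{i\ge2}s_i\Delta_{z_i}.$$

The coefficient matrix of $\Delta_z$ is hyperhermitian and differs from $S$ by $O(\sqrt\delta)$. Hence (7.1) gives $|\Delta_zu-g|\le C\sqrt\delta\,\Delta u$. For small $\delta_0$ it follows that $1/2\le s_i\le3/2$ for $i\ge2$, and that

$$\Delta_yu\ge\tfrac12\Delta u-g.\tag{7.3}$$

Let $a_0$ be smooth and nonincreasing, equal to $1-t^2$ on $[0,3/4]$ and to $0$ on $[1,\infty)$. With $|z|_S^2=\sum|z_i|^2/s_i$, define

$$a(y)=a_0(|y|),\qquad b_t(z)=t^{4-N}a_0(|z|_S/t),\qquad\Theta(t)=\int a(y/t)\,b_t(z)\,\Delta_yu.$$

Since $\partial_tb_t=-t^{-1}\operatorname{div}(zb_t)$, we have $b_2-b_1=\mathcal L\psi$, where

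$$\psi(z)=\int_1^2t^{3-N}\int_{|z|_S}^\infty\tau\,a_0(\tau/t)\,d\tau\,dt.$$

The monotonicity of $a_0$ gives $0\le\psi\le Cb_2$. Integration by parts shows that $\int a\,\mathcal L\psi\,\Delta_yu=\int\psi\,\Delta a\,\mathcal Lu$. Therefore

$$\Theta(2)-\Theta(1)=\int K\,\Delta_yu+\int\psi\,\Delta a\;g,\qquad K=\big(a(y/2)-a(y)\big)b_2-\delta\psi\,\Delta a.$$

Where $\Delta a\le0$, plainly $K\ge0$. Where $\Delta a>0$, we have $3/4\le|y|\le1$, and so $a(y/2)-a(y)\ge5/16$. Thus $K\ge0$ everywhere if $\delta_0$ is small.

The integrands are supported in $B_4$. By (7.3) and scaling,

$$\Theta(t)\le\Theta(2t)+Ct^{4-N}\int_{B_{4t}}g\le\Theta(2t)+Ct^4g_{8t}(0).\tag{7.4}$$

Also by (7.3),

$$\vartheta(0,\rho/2)\le C\Theta(\rho)+C'\rho^4g_{4\rho}(0).$$

Finally, integration by parts gives $\Theta(R)\le CR^{2-N}\int_{B_{2R}}|u|$. Summing (7.4) over dyadic $t\in[\rho,R/2]$ proves (7.2). $\square$

*Proof of Theorem 1.3.* We may take $u$ smooth, with $\int_\Omega|u|=1$. Fix $\Omega'\subset\subset\Omega''\subset\subset\Omega$ and a small $R_0>0$. Let $\nu$ be the restriction of the measure $\Delta u$ to $\Omega''$, and set

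$$\Lambda(x)=\sup_{0<\rho\le R_0}\vartheta(x,\rho).$$

Let $R\le R_0$ be dyadic. For $\rho\ge R/2$ we have trivially $\vartheta(x,\rho)\le CR^{4-N}$. For smaller $\rho$ we apply Lemma 7.1 to a multiple of $S(x)=DF_2(D^2u(x))$, whose trace is comparable to $\Delta u(x)$. Thus, in $\Omega''$,

$$\big(\Lambda-C_0R^{2-N}\big)^+\Delta u\le C\sum_{h\le4R}h^4\,S\cdot D^2u_h.$$

By (3.5), (3.6) and (6.1) with $\alpha=-3$, the integral of $S\cdot D^2u_h$ over $\Omega''$ is at most $Ch^{-3}$. Hence

$$\int\big(\Lambda-C_0R^{2-N}\big)^+d\nu\le CR,$$

and consequently

$$\nu\{\Lambda>\lambda\}\le C\lambda^{-1-1/(N-2)},\qquad\lambda\ge1.\tag{7.5}$$

Let $\nu_0$ be the restriction of $\nu$ to $\{\Lambda\le1\}$, and $\nu_j$ its restriction to $\{2^{j-1}<\Lambda\le2^j\}$ for $j\ge1$. Then for all balls $B_\rho$,

$$\nu_j(B_\rho)\le C2^j\rho^{N-4},\qquad\|\nu_j\|\le C2^{-j-j/(N-2)}.\tag{7.6}$$

We now use Adams's weak type inequality [1], whose proof by Hedberg's splitting [10] is short. For $l=1,2$, let $I_l\nu_j=|x|^{l-N}*\nu_j$. By (7.6), the part of the kernel outside $B_\tau$ contributes at most $C2^j\tau^{l-4}$ at every point. The part inside $B_\tau$ contributes at most $C\tau^l\|\nu_j\|$ in $L^1$. Choosing $\tau$ so that the first bound equals $t/2$, we get

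$$\big|\{I_l\nu_j>t\}\big|\le C\,2^{jl/(4-l)}\,\|\nu_j\|\;t^{-4/(4-l)}.$$

By (7.6), the norms of $I_2\nu_j$ in $L^{2,\infty}$ and of $I_1\nu_j$ in $L^{4/3,\infty}$ decay geometrically in $j$. Both spaces are normable, so $I_2\nu$ and $I_1\nu$ are bounded in them.

In $\Omega''$, the function $u$ differs from a constant multiple of $I_2\nu$ by a harmonic function with bounded $L^1$ norm. Since $|DI_2\nu|\le CI_1\nu$, the estimate (1.6) follows. $\square$
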